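\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The Mixing Threshold of Logit Dynamics in Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logit dynamics is a standard model of noisy play. In a congestion game it converges to the Gibbs distribution. Kleer (2021) asked when this distribution is reached quickly by natural dynamics, and when it can be sampled efficiently at all.

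We show that for affine costs and arbitrary strategy sets the two questions have the same worst-case threshold, and we determine it up to a constant factor. Let $n$ be the number of players, $T$ the rationality level and $\lambda$ the largest total slope of a strategy. If $T\lambda\le c/\log n$, then the logit dynamics has relaxation time $O(n)$ and almost linear mixing time. For $T\lambda\le C/\log n$ with a larger constant $C$, it can need $\exp(n^{\Omega(1)})$ steps, and approximate sampling is NP-hard. The positive result holds for all convex quadratic interactions of small width, with no bound on their rank or operator norm.

For matroid congestion games with arbitrary non-decreasing costs, we bound the relaxation time by $ne^{T\Delta}$, where $\Delta$ is the largest increment of a cost function. This is tight up to a factor of two. We also deduce from a recent theorem of Chen and Liu that the Gibbs distribution of such games can be sampled in polynomial time for every $T$, which answers an open question of Kleer.
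\end{abstract}

\section{Introduction}
In a \emph{congestion game} there are $n\ge 2$ players and a set $E$ of $m$ resources. Player $i$ chooses a strategy $s_i$ from a family $\cS_i\subseteq 2^E$. In the profile $s\in\cS=\times_i\cS_i$, the load $\ell_e(s)$ is the number of players using $e$, and player $i$ pays $C_i(s)=\sum_{e\in s_i}c_e(\ell_e(s))$. The cost functions $c_e$ are non-negative and non-decreasing. Rosenthal \cite{Ros} showed that a unilateral deviation changes the cost of the deviating player by the same amount as the potential
\[
\Phi(s)=\sum_{e\in E}\sum_{k=1}^{\ell_e(s)}c_e(k).
\]

The \emph{logit dynamics} of Blume \cite{Blume} has a parameter $T\ge0$, the \emph{rationality level}. In each step a uniformly random player $i$ switches to a strategy $s_i'$ chosen with probability proportional to $e^{-TC_i(s_i',s_{-i})}$. The stationary distribution is the \emph{Gibbs distribution} $\pi(s)\propto e^{-T\Phi(s)}$. Auletta et al.\ \cite{Aul} proposed it as an equilibrium concept. It is a useful prediction only if the players can reach it in reasonable time.

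Kleer \cite{Kleer} asked for which congestion games $\pi$ can be sampled efficiently, and for which ones natural dynamics converges to it quickly. He answered both questions for extension parallel networks, and the first for certain games on uniform matroids. He left the sampling question open for general matroid games.

We study these questions without restricting the strategy sets. The relevant parameters are
\[
\Delta_e=\max_{1\le k<n}\big(c_e(k+1)-c_e(k)\big),\qquad
\Delta=\max_e\Delta_e,\qquad
\lambda=\max_i\max_{s_i\in\cS_i}\sum_{e\in s_i}\Delta_e .
\]
A single player can change the cost of another player by at most $\lambda$.

\begin{example}\label{ex:large}
Fix a road network with Lipschitz delay functions $g_e:[0,1]\to\R_{\ge0}$. Let $n$ drivers travel between their own origins and destinations, with $c_e(k)=g_e(k/n)$. Then $\lambda=O(1/n)$, although the combined effect of all other drivers on any one driver is of order one.
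\end{example}

Dobrushin's condition gives rapid mixing when $T\lambda\le c/n$. In Example~\ref{ex:large} this allows only a bounded rationality level. That condition does not use the fact that congestion is self-correcting: a crowded resource drives players away. This leads to the following question.
\begin{center}
\emph{How large can $T\lambda$ be before the logit dynamics becomes slow?}
\end{center}

\subsection{Our contributions and techniques}
Our main result answers the question for \emph{affine} games, in which $c_e(k)=a_ek+b_e$. We write $\trel$ for the relaxation time of the logit dynamics, $\tau_s(\epsilon)$ for its mixing time from $s$, and $\Phi_{\max}=\max_s\Phi(s)$.

\begin{theorem}\label{thm:affine}
For every $\delta\in(0,1]$ there is a $c>0$ with the following property. In every affine congestion game with $T\lambda\le c/\log n$, for all $s\in\cS$ and $\epsilon\in(0,1)$,
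\[
\trel\le(1+\delta)n
\qquad\text{and}\qquad
\tau_s(\epsilon)=O\Big(n^{1+\delta}\log\frac{2+\log|\cS|+T\Phi_{\max}}{\epsilon}\Big).
\]
\end{theorem}

The constant $c$ does not depend on the number of resources or strategies. Since $\trel\ge n$ whenever $|\cS|\ge2$, the relaxation time is almost that of independent players. In Example~\ref{ex:large} with affine delays, $T$ may be of order $n/\log n$. The theorem gives a polynomial time sampler whenever one step of the dynamics can be implemented efficiently, for instance for explicit strategy sets or for paths in acyclic networks.

The factor $\log n$ is necessary, both for the logit dynamics and for any other algorithm.

\begin{theorem}\label{thm:hard}
There is a constant $C$ such that the following hold for the class of affine congestion games with two strategies per player and $T\lambda\le C/\log n$.
\begin{enumerate}
\item[(i)] The class contains games with arbitrarily large $n$ and $\trel\ge\exp(n^{\Omega(1)})$.
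\item[(ii)] Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial time algorithm samples within total variation distance $1/3$ of the Gibbs distribution for all games in the class.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:affine} we write $\pi$ as a product measure reweighted by $e^{-|X|^2/2}$, where $X$ is the rescaled load vector. We then follow the best constant $K$ in a strengthened local Poincar\'e inequality through two alternating steps. Multiplying the number of players by about $4/3$ raises $K$ from $2$ to at most $36$. Increasing $1/(T\lambda)$ by an \emph{additive} constant brings $K$ from $36$ back to $1+\delta$. The second step is the main one. It uses a noisy Gaussian observation of $X$ to linearize the effect of one player on the others, and the linear term has a favourable sign. After $O(\log n)$ rounds we reach $n$ players.

We next turn to arbitrary non-decreasing costs. In a \emph{matroid congestion game} each $\cS_i$ is the set of bases of a matroid on $E$. The slowdown of Theorem~\ref{thm:hard} cannot occur in such games.

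\begin{theorem}\label{thm:matroid}
Consider a matroid congestion game and any $T\ge0$.
\begin{enumerate}
\item[(i)] The logit dynamics satisfies $\trel\le ne^{T\Delta}$.
\item[(ii)] One can sample within total variation distance $\epsilon$ of $\pi$ using $\operatorname{poly}(n,m,\log(1/\epsilon))$ arithmetic operations and independence oracle calls.
\end{enumerate}
\end{theorem}

Kleer's example of slow mixing has two players who each choose one of two resources, with $c_e(1)=0$ and $c_e(2)=\Delta$. Its relaxation time is $1+e^{T\Delta}$. Taking $n/2$ disjoint copies shows that (i) is tight up to a factor of two. Part (ii) answers Kleer's open question. It is a short reduction to a theorem of Chen and Liu \cite{CL}, which does the main work. The method behind (i) also gives a bound for all congestion games.

\begin{theorem}\label{thm:general}
In every congestion game with $T\lambda\le 1/(2\sqrt n)$ we have $\trel\le 2n$.
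\end{theorem}

Thus the relaxation time in Example~\ref{ex:large} is linear at every fixed $T$ once $n$ is large, whatever the delay functions. We leave open where the threshold for general costs lies between $n^{-1/2}$ and $1/\log n$, and whether $n^{1+\delta}$ can be replaced by $n\log n$ in Theorem~\ref{thm:affine}.

\subsection{Further related work}
The bounds of Auletta et al.\ \cite{Aul} for general potential games are exponential in $T$ times the variation of the potential, unless $T$ is small enough for path coupling.

With two strategies per player, an affine game is an Ising model with weights $\exp(-\frac12\sigma^{\top}J\sigma+\ip h\sigma)$ and $J\succeq0$. Our proof covers every such model with $\max_iJ_{ii}\le c/\log n$. The spectral condition of Eldan, Koehler and Zeitouni \cite{EKZ} needs $J$ to have bounded spectral width. Mikulincer and Sohn \cite{MS} treat matrices $J$ of rank one with $J_{ii}\le n^{-\epsilon}$. They obtain mixing time $O(n\log n)$ and allow an additional ferromagnetic term. Guo, Spielman and Zhang \cite{GSZ} prove a spectral gap when the entrywise hyperbolic tangent of the interaction matrix has largest eigenvalue below one. In our setting that eigenvalue is $O(T\lambda+n(T\lambda)^3)$, so their criterion covers two-strategy affine games with $T\lambda\le cn^{-1/3}$.

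Local Poincar\'e inequalities, and the way they imply a spectral gap, are due to Chen et al.\ \cite{CFJ}. Gaussian observations are Eldan's stochastic localization \cite{Eldan,CE}. Our step for adding players is in the spirit of Oppenheim's trickle-down theorem \cite{Opp}. The passage to entropy follows Anari et al.\ \cite{AJK}. Theorem~\ref{thm:hard} exploits the exponentially small periodic term in a discrete Gaussian sum. This effect is familiar from the smoothing parameter of a lattice \cite{MR} and from integer-valued height models \cite{GM}.

Theorems~\ref{thm:matroid}(i) and~\ref{thm:general} use a discrete Bochner method \cite{BCDP,KKO,GJM}, together with the rank-two property of matroids that underlies \cite{ALOV}. Approximate counting of common bases of two matroids was recently achieved in \cite{OAI} and \cite{CL}. Chen and Liu \cite{CL} prove a Poincar\'e inequality for two log-concave measures with an overlap penalty, which is essentially a two-player game. Our auxiliary operators split the transition rates between two factors of the measure, as theirs do.

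\section{Preliminaries}
Logarithms are natural, $|u|$ is the Euclidean norm of a vector $u$, and $[k]=\{1,\dots,k\}$. Constants in $O(\cdot)$ are absolute.

\subsection{Markov chains}
Let $\pi$ have full support on a finite product $\Omega_1\times\dots\times\Omega_n$. Its \emph{Glauber dynamics} resamples a uniformly random coordinate $x_i$ given the others, $x_{-i}$. For the Gibbs distribution this is the logit dynamics. Put
\[
\cE_i(f)=\Ex\Var(f\mid x_{-i})=\min_g\Ex\big(f-g(x_{-i})\big)^2,\qquad \cE(f)=\sum_i\cE_i(f).
\]
The \emph{relaxation time}, or inverse spectral gap, is $\trel=n\sup_f\Var(f)/\cE(f)$, where $f$ ranges over non-constant functions. The \emph{mixing time} $\tau_x(\epsilon)$ is the number of steps after which the chain started at $x$ is within total variation distance $\epsilon$ of $\pi$. It is at most $\lceil\trel\log(1/(\epsilon\pi(x)))\rceil$.

Let $Y$ be jointly distributed with $x$, and let $\cE_i^Y$ refer to the law of $x$ given $Y$. Conditioning reduces variance on average, so
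\begin{equation}\label{eq:cond}
\Ex\,\cE^Y_i(f)\le\cE_i(f).
\end{equation}

\subsection{Log-concavity}
We use the Bakry--\'Emery criterion in the following form.

\begin{proposition}[{\cite[Chapter 5]{BGL}}]\label{prop:BE}
Let $F$ be a smooth positive probability density on $\R^m$ with $\nabla^2\log F\preceq-I/(2t)$. Let $g$ be $L$-Lipschitz and $\bar g=\int gF$. Then $\int e^{\theta(g-\bar g)}F\le e^{tL^2\theta^2}$ for all $\theta\in\R$.
\end{proposition}

The rest of this subsection is needed only for Theorem~\ref{thm:matroid}(ii). Call $\mu:2^{\mathcal U}\to\R_{\ge0}$ \emph{log-concave} if $\sum_A\mu(A)\prod_{u\in A}z_u$ is log-concave on the positive orthant. This holds whenever $\log\mu$ is M-concave \cite{BH}. Examples of M-concave functions are the logarithm of the indicator of the bases of a matroid, and any sum of concave functions of the numbers $|A\cap P|$, over the blocks $P$ of a partition, restricted to sets $A$ of one size. M-concavity is preserved by deleting and contracting elements \cite{Mur}.

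\begin{theorem}[{Chen and Liu \cite[Section 1.1]{CL}}]\label{thm:CL}
Let $\mu,\nu:2^{\mathcal U}\to\R_{\ge0}$ be log-concave. Suppose we are given evaluation oracles, a set in each support, and a bound $R$ on the ratio of any two non-zero values of either function. Then $\sum_A\mu(A)\nu(\mathcal U\setminus A)$ can be estimated within a factor $1\pm\epsilon$, with probability at least $3/4$, using $\operatorname{poly}(|\mathcal U|,\log R,1/\epsilon)$ arithmetic operations and oracle calls.
\end{theorem}

\section{General approach}
We use two ways of bounding the relaxation time. The first is for affine costs and the second is for arbitrary costs.

\subsection{Quadratic systems}
\begin{definition}
A \emph{system} with $n$ players consists of finite multisets $\Omega_1,\dots,\Omega_n$ in $\R^m$ and positive weights $\mu_i$ on $\Omega_i$. Its distribution is
\[
\pi(x)\propto e^{-|X|^2/2}\prod_i\mu_i(x_i),\qquad X=x_1+\dots+x_n .
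\]
Its \emph{width} is the largest diameter of an $\Omega_i$.
\end{definition}

Conditioning on some players gives a system on the remaining ones. Multiplying $\pi$ by a positive product function, such as $e^{\ip uX}$, also gives a system. Neither operation increases the width. A translation of $\Omega_i$ can be absorbed into the weights.

For a function $f$ of $x$, define $w_f=\Cov(f,X)\in\R^m$ and
\[
U_i(f)=\Var\big(\Ex[f\mid x_i]\big),\qquad V_i(f)=\Var\ip{x_i}{w_f},\qquad
\|f\|_*^2=\sum_i\big(U_i(f)+V_i(f)\big).
\]
Both $\|\cdot\|_*$ and $\sqrt{\cE}$ are seminorms. Let $K(\pi)$ be the least constant such that
\[
\|f\|_*^2\le K(\pi)\,\cE(f)\qquad\text{for all }f.
\]
It is finite, because $\cE$ vanishes only on constants. Let $K(n,\rho)$ be the supremum of $K(\pi)$ over all systems, in all dimensions, with at most $n$ players and width at most $\rho$.

The reason for including the terms $V_i$ is the following identity. If $\beta_i(x_i)=\Ex[f\mid x_i]+\ip{x_i}{w_f}$, then
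\begin{equation}\label{eq:sign}
\sum_i\Var\beta_i=\|f\|_*^2+2\sum_i\Cov\big(f,\ip{x_i}{w_f}\big)=\|f\|_*^2+2|w_f|^2\ \ge\ \|f\|_*^2 .
\end{equation}
We will see that the increments of $\beta_i$ approximate the average increments of $f$ in coordinate $i$. For an attractive interaction the cross term would have the opposite sign.

\begin{lemma}\label{lem:cov}
Every system satisfies $\Cov(X)\preceq\sqrt{K(\pi)}\,I$.
\end{lemma}
\begin{proof}
Let $u$ be an eigenvector of $\Cov(X)$ with eigenvalue $\sigma>0$. Put $f=\ip uX$ and $A=\sum_i\Var\ip u{x_i}>0$. Then $w_f=\sigma u$, so $\sigma^2A=\sum_iV_i(f)\le K(\pi)\cE(f)\le K(\pi)A$.
\end{proof}

\begin{proposition}\label{prop:global}
Suppose $K(n,\rho)\le1+\delta$ with $\delta\in(0,1]$. Then the Glauber dynamics of every system with $n$ players and width at most $\rho$ satisfies
\[
\trel\le(1+\delta)n,\qquad \tau_x(\epsilon)=O\Big(n^{1+\delta}\log\frac{2+\log(1/\pi(x))}{\epsilon}\Big).
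\]
\end{proposition}
This follows from the arguments of \cite{CFJ,AJK}. We give the proof in Appendix~\ref{app}.

\subsection{A Bochner-type criterion}\label{sec:bochner}
\begin{lemma}\label{lem:bochner}
Suppose that each $\phi:\cS\to\R$ is assigned functions $u_1,\dots,u_n$ on $\cS$, linearly in $\phi$, such that for some fixed $\gamma>0$:
\begin{enumerate}
\item[(a)] $\Ex[u_i\mid s_{-i}]=0$ for all $i$;
\item[(b)] if all $u_i$ vanish, then $\phi$ is constant;
\item[(c)] $\Ex(\sum_iu_i)^2\ge\gamma\sum_i\Ex u_i^2$.
\end{enumerate}
Then $\trel\le n/\gamma$.
\end{lemma}
\begin{proof}
By (a), the map $\phi\mapsto\sum_iu_i$ takes values in the functions of mean zero. By (b) and (c), its kernel has dimension at most one. So every $f$ of mean zero has the form $\sum_iu_i$. Then
\[
\Ex f^2=\sum_i\Ex\big[(f-\Ex[f\mid s_{-i}])\,u_i\big]\le\Big(\cE(f)\sum_i\Ex u_i^2\Big)^{1/2}\le\big(\cE(f)\,\Ex f^2/\gamma\big)^{1/2}.\qedhere
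\]
\end{proof}

Put $d_e(s)=c_e(\ell_e(s))-c_e(\ell_e(s)-1)$ if $\ell_e(s)\ge2$, and $d_e(s)=0$ otherwise. Thus $0\le d_e\le\Delta_e$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $D_i\phi$ be $\phi$ minus its average over a \emph{uniformly} random $s_i$, and let $u_i=e^{TC_i}D_i\phi$. The function $\Phi-C_i$ is the potential with player $i$ removed, so it does not depend on $s_i$. This gives (a), and (b) is clear.

Let $\lambda_{ij}(s)=\sum_{e\in s_i\cap s_j}d_e(s)$. This matrix is positive semidefinite, with entries in $[0,\lambda]$. For $i\ne j$, the function $\Phi-C_i-C_j+\lambda_{ij}$ is the potential with both players removed, so it depends on neither $s_i$ nor $s_j$. Under the uniform measure $D_i$ and $D_j$ are commuting orthogonal projections, so $\sum_{s_i,s_j}D_i\phi\,D_j\phi\ge0$. It follows that $\Ex[e^{-T\lambda_{ij}}u_iu_j]\ge0$. Using $|1-e^{-y}-y|\le y^2/2$ for $y\ge0$, we get
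\[
\Ex\Big(\sum_iu_i\Big)^2\ge\Ex\Big[\sum_iu_i^2+\sum_{i\ne j}(1-e^{-T\lambda_{ij}})u_iu_j\Big]
\ge\Big(1-T\lambda-\frac{n(T\lambda)^2}2\Big)\sum_i\Ex u_i^2 .
\]
The factor is at least $1/2$ when $n\ge2$ and $T\lambda\le1/(2\sqrt n)$.
\end{proof}

\section{Affine congestion games}
The main result of this section is the following.

\begin{theorem}\label{thm:system}
For every $\delta\in(0,1]$ there is a $c>0$ such that $K(n,\rho)\le1+\delta$ whenever $n\ge2$ and $\rho^2\le c/\log n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Represent $s_i$ by the vector $x_i\in\R^E$ with entries $\sqrt{Ta_e}$ for $e\in s_i$ and $0$ elsewhere. Then
\[
T\Phi(s)=\tfrac12|X|^2+T\sum_i\sum_{e\in s_i}(a_e/2+b_e).
\]
So $\pi$ is the distribution of a system of width at most $\sqrt{2T\lambda}$. Apply Theorem~\ref{thm:system} and Proposition~\ref{prop:global}, and note that $\log(1/\pi(s))\le\log|\cS|+T\Phi_{\max}$.
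\end{proof}

We start with a change of measure that will be used three times.

\begin{lemma}\label{lem:tilt}
Let $q_u\propto e^{\ip u\xi}q_0$, for $u\in\R^m$, be probability densities under each of which $\Cov(\xi)\preceq6I$. Let $A\subset\R^m$ have diameter at most $\rho$, and let $\bar q$ be a mixture of densities $q_u$ with $u\in A$. Then for all $a,b,b'\in A$ and all $g$,
\[
\Big(\int g\,q_a\Big)^2\le e^{33\rho^2}\int g^2\,\frac{q_bq_{b'}}{\bar q}.
\]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz it suffices to show $\int q_a^2q_u/(q_bq_{b'})\le e^{33\rho^2}$ for $u\in A$. We may assume that $a=0$ and that $\xi$ has mean zero under $q_0$. Then $\Lambda(u)=\log\int e^{\ip u\xi}q_0$ satisfies $0\le\Lambda(u)\le3|u|^2$. The logarithm of the integral is
$\Lambda(u-b-b')+\Lambda(b)+\Lambda(b')-\Lambda(u)\le3(9+1+1)\rho^2$.
\end{proof}

For a fixed player $i$ we use the following notation. Let $p$ be the law of $x_i$, let $\bar q$ be the law of $x_{-i}$, and let $q_b$ be the law of $x_{-i}$ given $x_i=b$. Then
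\begin{equation}\label{eq:Ei}
\cE_i(g)=\frac12\sum_{b,b'}p(b)p(b')\sum_z\frac{q_b(z)q_{b'}(z)}{\bar q(z)}\big(g(b,z)-g(b',z)\big)^2 .
\end{equation}
The $q_b$ belong to an exponential family with $\xi=-X_{-i}$, where $X_{-i}=X-x_i$. Every member of this family is a system with one player fewer. If all such systems have $K\le36$, then Lemma~\ref{lem:tilt} applies, by Lemma~\ref{lem:cov}. Note that $e^{33\rho^2}\le2$ for $\rho\le1/10$.

\subsection{Lowering the constant by a Gaussian observation}

\begin{lemma}\label{lem:lower}
For every $\delta\in(0,1]$ there is an $M\ge13$ with the following property. If $M\rho^2\le t\le1/M$, $t>0$ and $K(n,\rho\sqrt{1+t})\le36$, then $K(n,\rho)\le1+\delta$.
\end{lemma}

\begin{proof}
Fix a system with at most $n$ players and width at most $\rho$, and a function $h$. Note that $\rho\le1/M$. Let $Y=tX+\sqrt t\,G$, where $G$ is an independent standard Gaussian vector. Given $Y=y$, the law of $x$ is proportional to
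\begin{equation}\label{eq:post}
e^{\ip yX-(1+t)|X|^2/2}\prod_i\mu_i(x_i).
\end{equation}
After multiplying all vectors by $\sqrt{1+t}$, this is a system of width at most $\rho\sqrt{1+t}$. Undoing the rescaling leaves $U_i$ and $\cE$ unchanged and decreases $V_i$ and $\Cov(X)$. Let a superscript $Y$ refer to the law \eqref{eq:post}. The hypothesis and \eqref{eq:cond} give
\begin{equation}\label{eq:apriori}
\sum_i\Ex\big[U_i^Y(h)+V_i^Y(h)\big]\le36\,\cE(h).
\end{equation}
By Lemma~\ref{lem:cov}, $\Cov(X)\preceq6I$ under \eqref{eq:post} for every $y$, also after conditioning on one player.

Define
\[
\psi(y)=\Ex[h\mid Y=y],\qquad \bar h(x)=\Ex[\psi(Y)\mid x],\qquad f=h-\bar h .
\]
The function $\psi$ is smooth and bounded, with bounded gradient $\nabla\psi(y)=\Cov(h,X\mid Y=y)$. We show that $\bar h$ is negligible, and then apply \eqref{eq:sign} to $f$.

\paragraph{Step 1: the function $\bar h$ has small energy.}
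Fix $i$ and $x_{-i}=z$. Let $\gamma_u$ be the Gaussian density with mean $t(X_{-i}+u)$ and covariance $tI$. These densities form an exponential family with $\xi=y$. Let $\bar\gamma=\sum_b\pi(b\mid z)\gamma_b$. For $b,b'\in\Omega_i$ and $v=b-b'$,
\[
\bar h(b,z)-\bar h(b',z)=t\int_0^1\!\!\int\ip v{\nabla\psi}\,\gamma_{b'+\theta v}\,dy\,d\theta .
\]
By Lemma~\ref{lem:tilt}, with $A$ the convex hull of $\Omega_i$, the square of this difference is at most $2t^2\int\ip v{\nabla\psi}^2\gamma_b\gamma_{b'}/\bar\gamma$. The conditional probability of $x_i=b$ given $z$ and $Y=y$ is $\pi(b\mid z)\gamma_b(y)/\bar\gamma(y)$. Multiplying by $\frac12\pi(b\mid z)\pi(b'\mid z)$, summing over $b,b'$ and averaging over $z$ therefore gives
\[
\cE_i(\bar h)\le2t^2\,\Ex\Var\big(\ip{x_i}{\nabla\psi(Y)}\mid x_{-i},Y\big)\le2t^2\,\Ex V_i^Y(h).
\]
By \eqref{eq:apriori},
\begin{equation}\label{eq:hbar}
\cE(\bar h)\le72\,t^2\,\cE(h).
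\end{equation}

\paragraph{Step 2: an identity for the increments of $f$.}
Fix $i$. Let $F$ be the density of $Y$, let $F_b$ be its density given $x_i=b$, and put
\[
\alpha(b,y)=\Ex[h\mid x_i=b,Y=y]-\psi(y).
\]
Since $f=\Ex[h-\psi(Y)\mid x]$, we have
\begin{equation}\label{eq:means}
\Ex[f\mid x_i=b]=\int\alpha(b,\cdot)\,F_b,\qquad w_f=\int\nabla\psi\;F .
\end{equation}
Let $b,b'\in\Omega_i$ and $v=b-b'$. By \eqref{eq:post}, the law of $x_{-i}$ given $x_i=b$ and $Y=y$ depends only on $y-(1+t)b$. So it is the same for the pairs $(b',y)$ and $(b,y+(1+t)v)$. This gives the first of the identities
\begin{align*}
\Ex[h(b,x_{-i})\mid x_i=b']&=\int\big[\alpha(b,y+(1+t)v)+\psi(y+(1+t)v)\big]F_{b'}(y)\,dy,\\
\Ex[\bar h(b,x_{-i})\mid x_i=b']&=\int\psi(y+tv)\,F_{b'}(y)\,dy .
\end{align*}
The second holds because replacing $b'$ by $b$ shifts $Y$ by $tv$. Put $H_\theta(y)=F_{b'}(y-\theta v)$ and subtract:
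\[
\Ex[f(b,x_{-i})\mid x_i=b']=\int\alpha(b,\cdot)\,H_{1+t}+\int_t^{1+t}\!\!\int\ip v{\nabla\psi}\,H_\theta\,dy\,d\theta .
\]
Let $\beta_i(b)=\Ex[f\mid x_i=b]+\ip b{w_f}$, as in \eqref{eq:sign}. Comparing with \eqref{eq:means}, we obtain
\begin{equation}\label{eq:identity}
\sum_zq_{b'}(z)\big(f(b,z)-f(b',z)\big)=\beta_i(b)-\beta_i(b')+r_i(b,b'),
\end{equation}
where
\[
r_i(b,b')=\int\alpha(b,\cdot)\,(H_{1+t}-F_b)+\int_t^{1+t}\!\!\int\ip v{\nabla\psi}\,(H_\theta-F)\,dy\,d\theta .
\]

\paragraph{Step 3: the remainder is small.}
We have
\[
\nabla\log F(y)=\Ex[X\mid Y=y]-y/t,\qquad\nabla^2\log F(y)=\Cov(X\mid Y=y)-I/t .
\]
The same formulas hold for $F_b$ after conditioning also on $x_i=b$. As $t\le1/13$, all these Hessians lie between $-I/t$ and $-I/(2t)$.

The mean of $X_{-i}$ given $x_i=b$ and $Y=y$ is a $6$-Lipschitz function of $y-(1+t)b$, since its Jacobian is a covariance matrix. So changing $b$ changes $\Ex[X\mid x_i=b,Y=y]$ by at most $13\rho\le\rho/t$. Since $\Ex[X\mid Y=y]$ is an average of these vectors, $\log(F_b/F)$ is $(\rho/t)$-Lipschitz. By the Hessian bound, $\log(H_\theta/F_{b'})$ is $(2\rho/t)$-Lipschitz for $0\le\theta\le2$.

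Let $H$ be any of the densities $F_b$, $F_{b'}$, $H_\theta$. We have shown that $g=\log(H/F)$ is $(3\rho/t)$-Lipschitz. Put $\sigma^2=9/M$, so that $9\rho^2/t\le\sigma^2\le1$. Proposition~\ref{prop:BE} gives $\int e^{\omega(g-\bar g)}F\le e^{\sigma^2\omega^2}$ for all $\omega\in\R$. Since $\int e^gF=1$, we have $-\sigma^2\le\bar g\le0$. Hence, in $L^8(F)$, the norm of $g$ is $O(\sigma)$ and that of $e^{|g|}$ is $O(1)$. Using $|e^g-1|\le|g|e^{|g|}$, we get
\[
\|H/F-1\|_{L^4(F)}=O(\sigma),\qquad\|F/H\|_{L^4(F)}=O(1).
\]
H\"older's inequality now gives
\[
\int\frac{(H_{1+t}-F_b)^2}{F_b}=O(1/M),\qquad\int(H_\theta-F)^2\frac F{F_bF_{b'}}=O(1/M).
\]
By Cauchy--Schwarz,
\[
r_i(b,b')^2\le O(1/M)\Big(\int\alpha(b,\cdot)^2F_b+\int\ip v{\nabla\psi}^2\,\frac{F_bF_{b'}}F\Big).
\]
The conditional probability of $x_i=b$ given $Y=y$ is $p(b)F_b(y)/F(y)$. So, when summed with the weights $p(b)p(b')$, the two integrals give $\Ex U_i^Y(h)$ and $2\,\Ex V_i^Y(h)$. By \eqref{eq:apriori},
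\begin{equation}\label{eq:rem}
\sum_i\frac12\sum_{b,b'}p(b)p(b')\,r_i(b,b')^2=O(1/M)\,\cE(h).
\end{equation}

\paragraph{Step 4: conclusion.}
Square the left side of \eqref{eq:identity} and sum with the weights $\frac12p(b)p(b')$. By Lemma~\ref{lem:tilt} with $a=b'$ and by \eqref{eq:Ei}, the result is at most $e^{33\rho^2}\cE_i(f)$. The same sum for $\beta_i(b)-\beta_i(b')$ equals $\Var\beta_i$. So \eqref{eq:sign}, \eqref{eq:rem} and the triangle inequality give
\[
\|f\|_*\le e^{17\rho^2}\sqrt{\cE(f)}+O(M^{-1/2})\sqrt{\cE(h)} .
\]
By \eqref{eq:hbar}, $\sqrt{\cE(f)}\le(1+9t)\sqrt{\cE(h)}$. Since $K(\pi)\le36$, we also have $\|\bar h\|_*\le54t\sqrt{\cE(h)}$. As $\rho,t\le1/M$, it follows that
\[
\|h\|_*\le\|f\|_*+\|\bar h\|_*\le\big(1+O(M^{-1/2})\big)\sqrt{\cE(h)} .
\]
Taking $M$ large enough proves the lemma.
\end{proof}

\subsection{Adding players}

\begin{lemma}\label{lem:add}
If $\rho\le1/10$ and $K(n,\rho)\le2$, then $K(n',\rho)\le36$ for all $n'\le\frac43(n-1)$.
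\end{lemma}

\begin{proof}
We use induction on $n'$, so we may assume that $n'>n$ and $K(n'-1,\rho)\le36$. Fix a system with $n'$ players and width at most $\rho$, and a function $h$. Put $k=n'-n+1$, so that $k\le n'/4$.

For a set $R$ of players and $i\notin R$, define
\[
\alpha_i^R=\Ex[h\mid x_R,x_i]-\Ex[h\mid x_R],\qquad w^R=\Cov(h,X\mid x_R),\qquad\bar w^R=\Ex w^R,
\]
\[
U_i^R=\Ex(\alpha_i^R)^2,\qquad V_i^R=\Ex\Var\big(\ip{x_i}{w^R}\mid x_R\big).
\]
If $|R|\ge k-1$, then conditioning on $x_R$ leaves at most $n$ players. In that case the hypothesis and \eqref{eq:cond} give
\begin{equation}\label{eq:out}
\sum_{i\notin R}(U_i^R+V_i^R)\le2\,\cE(h).
\end{equation}
Let $S$ be a uniformly random set of $k$ players, and write $S-i$ for $S\setminus\{i\}$. We have $\binom{n'}{k-1}/\binom{n'}k=k/(n'-k+1)\le1/3$. Summing \eqref{eq:out} over all $R$ of size $k-1$ therefore gives
\begin{equation}\label{eq:in}
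\Ex_S\sum_{i\in S}(U_i^{S-i}+V_i^{S-i})\le\tfrac23\,\cE(h).
\end{equation}

We split $h=f+\bar h$, now with $\bar h=\Ex_S\Ex[h\mid x_S]$. The function $\bar h$ differs from $\Ex_S[\mathbf 1_{i\in S}\,\alpha_i^{S-i}]$ by a function of $x_{-i}$. By Cauchy--Schwarz, $\cE_i(\bar h)\le\frac k{n'}\Ex_S[\mathbf 1_{i\in S}\,U_i^{S-i}]$. With \eqref{eq:in} this gives
\begin{equation}\label{eq:hbar2}
\cE(\bar h)\le\tfrac16\,\cE(h).
\end{equation}

Next we bound $\|f\|_*$. We have $\Ex[f\mid x_i]=\Ex_S\big[\mathbf 1_{i\notin S}\,\Ex[\alpha_i^S\mid x_i]\big]$ and $w_f=\Ex_S\bar w^S$. Write $|u|_i^2=\Var\ip{x_i}u$ for a fixed vector $u$, so that $|u|_i\le\rho|u|$. By convexity,
\begin{equation}\label{eq:fstar}
\|f\|_*^2\le\Ex_S\Big[\sum_{i\notin S}U_i^S+\sum_i|\bar w^S|_i^2\Big].
\end{equation}
If $i\notin R$, then $w^R$ is a function of $z=x_{-i}$, and
\[
|\bar w^R|_i^2=\frac12\sum_{b,b'}p(b)p(b')\Big(\sum_z\bar q(z)\ip{b-b'}{w^R}\Big)^2\le2\,\cE_i\big(\ip{x_i}{w^R}\big)\le2V_i^R .
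\]
The first inequality follows from \eqref{eq:Ei} and Lemma~\ref{lem:tilt}, averaged over $a\sim p$. That lemma applies because $K(n'-1,\rho)\le36$. Taking $R=S$ handles the players outside $S$.

For $i\in S$ put $R=S-i$. Then $\bar w^R-\bar w^S=\Ex\Cov(\alpha_i^R,X\mid x_R)$. By Lemma~\ref{lem:cov}, $\Cov(X\mid x_R)\preceq\sqrt2\,I$, so $|\bar w^R-\bar w^S|^2\le\sqrt2\,U_i^R$. Hence
\[
|\bar w^S|_i^2\le4V_i^R+2\sqrt2\,\rho^2U_i^R\le4(U_i^R+V_i^R).
\]
Inserting these bounds in \eqref{eq:fstar} and using \eqref{eq:out} and \eqref{eq:in}, we get $\|f\|_*^2\le(4+\frac83)\cE(h)\le9\,\cE(h)$. Together with \eqref{eq:hbar2}, this gives
\[
\|h\|_*\le\Big(3+\tfrac12\sqrt{K(\pi)}\Big)\sqrt{\cE(h)}\qquad\text{for all }h.
\]
So $\sqrt{K(\pi)}\le3+\frac12\sqrt{K(\pi)}$. As $K(\pi)$ is finite, $K(\pi)\le36$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
We first check that $K(8,\rho)\le36$ for $\rho\le1/10$. Translate each $\Omega_i$ so that it contains $0$. Then $|X|\le8\rho$, so $e^{-|X|^2/2}$ varies by a factor of at most $2$. Product measures satisfy $\Var f\le\cE(f)$, by the Efron--Stein inequality. Since $\Var f$ and $\cE_i(f)$ are minimal mean square distances to fixed subspaces, our system satisfies $\Var f\le2\,\cE(f)$. Also $\sum_iU_i(f)\le8\Var f$ and $\sum_iV_i(f)\le8\rho^2\cdot64\rho^2\Var f\le\Var f$. So $K(8,\rho)\le18$.

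Take $M$ from Lemma~\ref{lem:lower}, and put
\[
\rho_j^2=\frac1{M(M+j)},\qquad n_0=8,\qquad n_{j+1}=\Big\lfloor\tfrac43(n_j-1)\Big\rfloor .
\]
We claim that $K(n_j,\rho_j)\le36$ and $K(n_j,\rho_{j+1})\le1+\delta$ for all $j\ge0$. The first bound holds for $j=0$. Suppose it holds for $j$, and let $t=M\rho_{j+1}^2=1/(M+j+1)$. Then $(1+t)\rho_{j+1}^2\le\rho_j^2$, so Lemma~\ref{lem:lower} gives the second bound for $j$. Lemma~\ref{lem:add} then gives the first bound for $j+1$.

Finally, $n_{j+1}-6\ge\frac43(n_j-6)$, so $n_j\ge(4/3)^j$. For $j=\lceil\log n/\log(4/3)\rceil$ we get $K(n,\rho_{j+1})\le1+\delta$, and $\rho_{j+1}^2\ge c/\log n$ for some $c>0$ that depends only on $M$.
\end{proof}

\subsection{Hardness above the threshold}
The construction below uses large crowds of players. A crowd has a very weak preference for a common level that is an integer. Polynomially many crowds amplify this preference until it acts as a constraint, and the potential then encodes a maximum cut problem.

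\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let a simple graph on $[k]$ be given, with $k$ sufficiently large. Let $\mathrm{OPT}$ be the number of edges left uncut by a maximum cut. Put
\[
T=1,\qquad\kappa=1/\lceil\log k\rceil,\qquad L=2k^{31},\qquad Q=L^4 .
\]
For each vertex $v$ and each $j\in[L]$ there is a \emph{crowd} of $2Q$ players with strategies \emph{up} and \emph{down}. Let $h_{vj}$ be the number of its players who play up, minus $Q$. Let $z_v=\frac1L\sum_jh_{vj}$. There are three kinds of resources.
\begin{itemize}
\item For each $v$ and $j<j'$, a resource with cost function $\ell\mapsto\kappa\ell/L$ is used by the up players of crowd $(v,j)$ and the down players of crowd $(v,j')$. Its load is $2Q+h_{vj}-h_{vj'}$.
\item For each edge $uv$, a resource with cost function $\ell\mapsto2k^2\ell/L^2$ is used by all up players of $u$ and $v$. Its load is $2LQ+L(z_u+z_v)$.
\item Each strategy of each player has a private resource of constant non-negative cost.
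\end{itemize}
The private resources can add any linear function of $h$ to the potential, up to a constant. Since $\frac1L\sum_{j<j'}(h_{vj}-h_{vj'})^2=\sum_j(h_{vj}-z_v)^2$, we can choose their costs so that
\[
\Phi=\text{const}+\frac\kappa2\sum_{v,j}(h_{vj}-z_v)^2+k^2\Psi(z),\qquad\Psi(z)=\sum_{\text{edges }uv}(z_u+z_v-1)^2 .
\]
The game has size polynomial in $k$, with $n=2kL^5$ and $\lambda\le\kappa+2k^3/L^2\le2\kappa$. So $T\lambda\le C/\log n$ for an absolute constant $C$.

Let $B(h)=\binom{2Q}{Q+h}/\binom{2Q}Q$ for $h\in\Z$, and let $\Theta(y)=\sum_{h\in\Z}e^{-\kappa(h-y)^2/2}$. Under $\pi$, the probability of a vector $z$ is proportional to its \emph{weight} $e^{-k^2\Psi(z)}\prod_vW(z_v)$, where
\[
W(y)=\Theta(0)^{-L}\sum_{h\in\Z^L:\ \sum_jh_j=Ly}\ \prod_jB(h_j)\,e^{-\kappa(h_j-y)^2/2}.
\]
We have $0\le B\le1$. Also $B(h)\ge1-h^2/Q$, since $B(h)=\prod_{l=1}^{|h|}\big(1-\frac{2l-1}{Q+l}\big)$ for $|h|\le Q$.

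\emph{Upper bound on $W$.} In this paragraph $\pi$ denotes the number. By Poisson summation, $\Theta(y)$ is proportional to $\sum_{l\in\Z}\omega^{l^2}\cos(2\pi ly)$, where $\omega=e^{-2\pi^2/\kappa}\ge k^{-21}$. Let $\|y\|$ be the distance from $y$ to $\Z$. Since $\sum_l\omega^{l^2}\le2$ and $1-\cos(2\pi y)\ge\|y\|^2$, we have $\Theta(y)/\Theta(0)\le1-\omega\|y\|^2$. Dropping the constraint on $\sum_jh_j$ gives
\begin{equation}\label{eq:Wup}
W(y)\le\big(\Theta(y)/\Theta(0)\big)^L\le\exp\big(-2k^{10}\|y\|^2\big).
\end{equation}

\emph{Lower bound on $W$.} Let $\xi_1,\dots,\xi_L$ be independent integers with $\Pr[\xi_j=h]=e^{-\kappa h^2/2}/\Theta(0)$. They are symmetric, with variance $O(1/\kappa)\le L-1$. By Chebyshev's inequality, a sum of $L/2$ of them lies in $[-L,L]$ with probability at least $1/2$. By symmetry, $\Pr[\sum_j\xi_j=0]$ is the probability that two independent such sums are equal. This is at least $1/(4(2L+1))$. So for $y\in\{0,1\}$,
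\begin{equation}\label{eq:Wlow}
W(y)=\Ex\Big[\mathbf 1_{\sum_j\xi_j=0}\prod_jB(y+\xi_j)\Big]\ge\frac1{12L}-\frac{L^2}Q\ge L^{-2}.
\end{equation}

Call $z$ \emph{good} if $\|z_v\|\le k^{-3}$ for all $v$ and $\{v:z_v>1/2\}$ is a maximum cut, and \emph{bad} otherwise. Every bad $z$ has weight at most $e^{-k^2(\mathrm{OPT}+1/2)}$. If some $\|z_v\|>k^{-3}$, this follows from \eqref{eq:Wup}, which gives $W(z_v)\le e^{-2k^4}$. Otherwise at least $\mathrm{OPT}+1$ edges are uncut, and each contributes at least $(1-2k^{-3})^2$ to $\Psi(z)$.

By \eqref{eq:Wlow}, the indicator vector $z^*$ of any maximum cut has weight at least $L^{-2k}e^{-k^2\mathrm{OPT}}$. There are at most $(3L^5)^k$ possible vectors $z$. Hence
\begin{equation}\label{eq:bad}
\pi(z\text{ is bad})\le(3L^7)^ke^{-k^2/2}\,\pi(z=z^*)\le e^{-k^2/4}\,\pi(z=z^*).
\end{equation}
A sampler as in (ii) would therefore find a maximum cut with probability at least $1/2$. This implies $\mathrm{NP}=\mathrm{RP}$.

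For (i), let $A$ be the set of profiles with $\max_v|z_v-z_v^*|\le k^{-3}$. One step changes a single $z_v$ by at most $1/L$, so a step that leaves $A$ ends at a bad $z$. The stationary flow out of $A$, which equals $\cE(\mathbf 1_A)/n$, is thus at most $\pi(z\text{ is bad})$. Applying \eqref{eq:bad} to $z^*$ and to $\mathbf 1-z^*$ shows that both $\pi(A)$ and $1-\pi(A)$ are at least $e^{k^2/4}\pi(z\text{ is bad})$. So $\trel\ge\frac12e^{k^2/4}=\exp(n^{\Omega(1)})$.
\end{proof}

\section{Matroid congestion games}

\subsection{Logit dynamics}
We apply Lemma~\ref{lem:bochner}, this time removing one resource of a player at a time. We first record a form of the well-known rank-two property of matroids.

\begin{lemma}\label{lem:ranktwo}
Let $(e,e')$ be a uniformly random ordered base of a matroid of rank two, and let $\phi(e,e')$ be symmetric. Then
$\Ex\big[(\phi-\Ex[\phi\mid e])(\phi-\Ex[\phi\mid e'])\big]\ge0$.
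\end{lemma}
\begin{proof}
Assume $\Ex\phi=0$ and put $g(e)=\Ex[\phi\mid e]$. By symmetry $\Ex[\phi\mid e']=g(e')$. Expanding shows that the expression in the lemma equals
\[
\Ex\big(\phi-g(e)-g(e')\big)^2-\Ex[g(e)g(e')].
\]
Two non-loops form a base exactly when they lie in different parallel classes $P$. So $\Ex[g(e)g(e')]$ is a positive multiple of $(\sum_Pg(P))^2-\sum_Pg(P)^2$, where $g(P)=\sum_{e\in P}g(e)$. This quadratic form has only one positive eigenvalue, and it is positive on the constant function. Since $\Ex g=0$, the function $g$ is orthogonal to the constant function with respect to the form. Hence $\Ex[g(e)g(e')]\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}(i)]
Let every player list the resources of her base in uniformly random order. A \emph{slot} $a$ is a position in one of these lists, and $e_a$ is the resource in it. Given $\phi:\cS\to\R$, let $D_a\phi$ be $\phi$ minus its uniform average over all choices of $e_a$ that complete the other slots to a profile. Define
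\[
v_a=\exp\big(Tc_{e_a}(\ell_{e_a})\big)\,D_a\phi,\qquad u_i=\sum_{a\text{ a slot of }i}v_a .
\]
The function $u_i$ does not depend on the orderings. The function $\Phi-c_{e_a}(\ell_{e_a})$ is the potential with slot $a$ emptied, so it does not depend on $e_a$. Thus $v_a$ has mean zero given the other slots. This gives condition (a) of Lemma~\ref{lem:bochner}.

Let $a\ne b$, and put $\theta_e=1-e^{-Td_e}$, with $d_e$ as in Section~\ref{sec:bochner}. The potential with both slots emptied is
\[
\Phi-c_{e_a}(\ell_{e_a})-c_{e_b}(\ell_{e_b})+d_{e_a}\mathbf 1_{e_a=e_b},
\]
and it depends on neither $e_a$ nor $e_b$. With the other slots fixed, $\sum_{e_a,e_b}D_a\phi\,D_b\phi\ge0$. For slots of different players this holds because $D_a$ and $D_b$ are commuting orthogonal projections. For slots of the same player it is Lemma~\ref{lem:ranktwo}, applied to the contraction by her other resources. It follows that $\Ex[(1-\theta_{e_a}\mathbf 1_{e_a=e_b})v_av_b]\ge0$, that is,
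\begin{equation}\label{eq:pair}
\Ex[v_av_b]\ge\Ex\big[\theta_{e_a}\mathbf 1_{e_a=e_b}\,v_av_b\big].
\end{equation}

Two slots of one player never hold the same resource. So \eqref{eq:pair} gives
\begin{equation}\label{eq:within}
\sum_i\Ex u_i^2\ge\sum_a\Ex v_a^2 .
\end{equation}
In particular, if all $u_i$ vanish then $\phi$ is invariant under single exchanges, and hence constant. This is condition (b). Finally, we sum \eqref{eq:pair} over ordered pairs of slots of different players:
\begin{align*}
\Ex\Big(\sum_iu_i\Big)^2-\sum_i\Ex u_i^2
&\ge\Ex\sum_e\theta_e\Big[\Big(\sum_{a:e_a=e}v_a\Big)^2-\sum_{a:e_a=e}v_a^2\Big]\\
&\ge-(1-e^{-T\Delta})\sum_a\Ex v_a^2 .
\end{align*}
By \eqref{eq:within}, condition (c) holds with $\gamma=e^{-T\Delta}$.
\end{proof}

\subsection{Sampling from the Gibbs distribution}
\begin{proof}[Proof of Theorem~\ref{thm:matroid}(ii)]
We first make the costs polynomially bounded, adapting the ranking argument of Ackermann, R\"oglin and V\"ocking \cite{ARV}. Sort the numbers $Tc_e(k)$, for $(e,k)\in E\times[n]$, as $y_1\le\dots\le y_{nm}$. Let $r$ be the sum of the ranks. Let $\Phi_j(s)$ count the pairs $(e,k)$ with $k\le\ell_e(s)$ and $Tc_e(k)>y_j$. Then
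\[
T\Phi=ry_1+\sum_{j<nm}(y_{j+1}-y_j)\Phi_j .
\]
The load vectors are the integer bases of a polymatroid. Equivalently, the subsets of $E\times[n]$ whose multiplicities on $E$ form a load vector are the bases of a matroid \cite{Sch}. The greedy algorithm on this matroid, with ties broken in favour of smaller $k$, gives one profile that minimizes all $\Phi_j$ simultaneously.

Put $L=nm+\log(4/\epsilon)$. Replace $y_1$ by $0$, and shrink each gap $y_{j+1}-y_j$ that exceeds $L$ to $L$. The new costs are non-decreasing, and $Tc_e(k)\le nmL$. Consider the profiles that minimize $\Phi_j$ for every shrunken gap $j$. The old and the new Gibbs distributions agree when conditioned on this set. By comparison with the greedy profile, each gives its complement mass at most $2^{nm}e^{-L}\le\epsilon/4$. So they are within total variation distance $\epsilon/4$, and we may work with the new costs.

Let $\mathcal U=[n]\times E$, and identify a profile $s$ with $\{(i,e):e\in s_i\}$. Let $\mu$ be the indicator of the set of profiles, which are the bases of a direct sum of matroids. For $|A|=nm-r$, put
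\[
\log\nu(A)=-T\sum_e\ \sum_{k=1}^{n-|A\cap([n]\times\{e\})|}c_e(k),
\]
and put $\nu(A)=0$ otherwise. Then $\pi(A)\propto\mu(A)\nu(\mathcal U\setminus A)$. Both $\log\mu$ and $\log\nu$ are M-concave, and their finite values are polynomially bounded. So Theorem~\ref{thm:CL} applies.

Prescribing whether an element belongs to $A$ amounts to contracting it in one of $\mu,\nu$ and deleting it in the other. The hypotheses of Theorem~\ref{thm:CL} are preserved, and the greedy algorithm finds a set in each support or shows that there is none. Thus the problem is self-reducible. The reduction from sampling to approximate counting of Jerrum, Valiant and Vazirani \cite{JVV}, including its rejection step, gives a sampler with error $\epsilon/2$ and cost $\operatorname{poly}(n,m,\log(1/\epsilon))$. Real numbers can be avoided by first rounding the values $e^{-Tc_e(k)}$ monotonically to polynomially many bits, at a further error of at most $\epsilon/4$.
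\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ARV} H. Ackermann, H. R\"oglin and B. V\"ocking. On the impact of combinatorial structure on congestion games. \emph{J. ACM} 55(6), 2008.
\bibitem{AJK} N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong. Entropic independence: optimal mixing of down-up random walks. \emph{STOC}, 2022.
\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. \emph{Ann. of Math.} 199, 2024.
\bibitem{Aul} V. Auletta, D. Ferraioli, F. Pasquale, P. Penna and G. Persiano. Convergence to equilibrium of logit dynamics for strategic games. \emph{Algorithmica} 76, 2016.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{Blume} L. E. Blume. The statistical mechanics of strategic interaction. \emph{Games Econ. Behav.} 5, 1993.
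\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.} 232, 2006.
\bibitem{BH} P. Br\"and\'en and J. Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.
\bibitem{CFJ} X. Chen, W. Feng, Z. Ju, T. Miao, Y. Yin and X. Zhang. Faster mixing of the Jerrum--Sinclair chain. arXiv:2504.02740, 2025.
\bibitem{CL} X. Chen and K. Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.
\bibitem{CE} Y. Chen and R. Eldan. Localization schemes: a framework for proving mixing bounds for Markov chains. \emph{FOCS}, 2022.
\bibitem{Eldan} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 2013.
\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182, 2022.
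\bibitem{GJM} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller. A simple proof of rapid mixing on random regular graphs beyond uniqueness. arXiv:2606.27545, 2026.
\bibitem{GM} M. G\"opfert and G. Mack. Proof of confinement of static quarks in 3-dimensional $U(1)$ lattice gauge theory for all values of the coupling constant. \emph{Comm. Math. Phys.} 82, 1982.
\bibitem{GSZ} H. Guo, D. A. Spielman and X. Zhang. Subgaussian vector balancing by an Ising model. arXiv:2610.18639, 2026.
\bibitem{JVV} M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoret. Comput. Sci.} 43, 1986.
\bibitem{Kleer} P. Kleer. Sampling from the Gibbs distribution in congestion games. arXiv:2105.12982, 2021.
\bibitem{KKO} Y. Kondratiev, T. Kuna and N. Ohlerich. Spectral gap for Glauber type dynamics for a special class of potentials. \emph{Electron. J. Probab.} 18, 2013.
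\bibitem{MR} D. Micciancio and O. Regev. Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM J. Comput.} 37, 2007.
\bibitem{MS} D. Mikulincer and Y. Sohn. Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation. arXiv:2512.22803, 2025.
\bibitem{Mur} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{OAI} OpenAI. Approximate counting of common bases of two matroids. Preprint, github.com/openai/math, 2026.
\bibitem{Opp} I. Oppenheim. Local spectral expansion approach to high dimensional expanders part I: descent of spectral gaps. \emph{Discrete Comput. Geom.} 59, 2018.
\bibitem{Ros} R. W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Internat. J. Game Theory} 2, 1973.
\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\end{thebibliography}

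\appendix
\section{Proof of Proposition~\ref{prop:global}}\label{app}
Put $K=1+\delta$ and $\eta=\sqrt K\le\sqrt2$. All systems below have at most $n$ players and width at most $\rho$.

\paragraph{Relaxation time.}
We show $\Var f\le K\cE(f)$ by induction on the number $k$ of players. For $k=1$ we have $\Var f=\cE(f)$. For $k>1$, the induction hypothesis and \eqref{eq:cond} give
\[
k\Var f=\sum_iU_i(f)+\sum_i\Ex\Var(f\mid x_i)\le K\cE(f)+K\sum_i\sum_{j\ne i}\cE_j(f)=kK\cE(f).
\]

\paragraph{Mixing time.}
Consider the self-adjoint operator $f\mapsto\sum_i\Ex[f\mid x_i]$ on functions of mean zero. Its quadratic form is $\sum_iU_i(f)$. If $f$ is an eigenfunction with eigenvalue $\sigma>0$, then $f=\sigma^{-1}\sum_i\Ex[f\mid x_i]$, so $\cE_i(f)\le\sigma^{-2}U_i(f)$. As $\sum_iU_i(f)\le K\cE(f)$, this forces $\sigma\le\eta$. Hence $\sum_iU_i(f)\le\eta\Var f$ for all $f$. For $f=\sum_ia_i(x_i)$ we have $\Var f=\sum_i\Cov(\Ex[f\mid x_i],a_i)$, so Cauchy--Schwarz gives
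\begin{equation}\label{eq:SI}
\Var\Big(\sum_ia_i(x_i)\Big)\le\eta\sum_i\Var a_i .
\end{equation}

Let $\nu$ be any distribution on the same space, and let $z_i=\nu_i/\pi_i$ be the ratio of the $i$th marginals. For $\theta\in[0,1]$ put
\[
g(\theta)=\log\Ex_\pi\prod_i\big(1+\theta(z_i(x_i)-1)\big)^{1/\eta}.
\]
Then $g(0)=g'(0)=0$. For $\theta<1$, reweighting $\pi$ by this product gives another system $\pi_\theta$. With $a_i=(z_i-1)/(1+\theta(z_i-1))$, inequality \eqref{eq:SI} for $\pi_\theta$ gives
\[
g''(\theta)=\eta^{-2}\Var_{\pi_\theta}\Big(\sum_ia_i\Big)-\eta^{-1}\sum_i\Ex_{\pi_\theta}a_i^2\le0 .
\]
So $g(1)\le0$. Let $D$ denote relative entropy. Applying $D(\nu\|\pi)\ge\Ex_\nu A-\log\Ex_\pi e^A$ with $A=\eta^{-1}\sum_i\log z_i(x_i)$ yields
\begin{equation}\label{eq:EI}
\sum_iD(\nu_i\|\pi_i)\le\eta\,D(\nu\|\pi).
\end{equation}

Let $H_k$ be the average of $\Ex_\nu D\big(\nu(\cdot\mid x_R)\,\|\,\pi(\cdot\mid x_R)\big)$ over all sets $R$ of $n-k$ players. The chain rule, and \eqref{eq:EI} for the conditioned systems, give $H_k-H_{k-1}\le(\eta/k)H_k$. Therefore
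\[
H_1\ge H_n\prod_{k=2}^n(1-\eta/k)\ge c_0\,n^{-\eta}D(\nu\|\pi)
\]
for an absolute constant $c_0>0$. Let $P$ be the transition matrix of the Glauber dynamics. By convexity and the chain rule,
\[
D(\nu P\|\pi)\le\frac1n\sum_iD(\nu_{-i}\|\pi_{-i})=D(\nu\|\pi)-H_1\le(1-c_0n^{-\eta})D(\nu\|\pi).
\]
The relative entropy of the point mass at $x$ is $\log(1/\pi(x))$. Since $\eta\le1+\delta$, Pinsker's inequality gives the stated mixing time. \qed

\end{document}
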